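\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sm}{e^{-\Omega(k)}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator*{\argmin}{argmin}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{defn}{Definition}
\allowdisplaybreaks

\begin{document}
\title{Universal lattice codes for fading wiretap channels with no gap to secrecy capacity}
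\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study lattice coding for a fading wiretap channel whose transmitter knows only a lower bound $C_b$ on the white-input capacity of the main channel and an upper bound $C_e$ on that of the eavesdropper. Known universal lattice codes lose a constant from the rate $C_b-C_e$. We show that nested lattices achieve every rate below $C_b-C_e$, which is optimal, for any number of antennas and any signal-to-noise ratio. A single code has exponentially small error probability and leakage for every message distribution and every individual fading sequence that obeys the two bounds, even if the eavesdropper chooses her sequence adaptively. The lattices come from random linear codes over a fixed prime field, and no common randomness is used in transmission.
\end{abstract}

\section{Introduction}
In Wyner's wiretap channel \cite{Wyner}, Alice uses the channel noise to hide from Eve a message intended for Bob. A code has \emph{strong secrecy} if the mutual information between the message and Eve's observation tends to zero \cite{Csiszar}. It is \emph{semantically secure} if, asymptotically, Eve cannot tell any two messages apart. Strong secrecy for all message distributions implies semantic security \cite{BTV,LLBS}.

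For a Gaussian wiretap channel with capacities $C_b$ and $C_e$, the secrecy capacity is $C_b-C_e$ \cite{LH}. Lattice coset codes with discrete Gaussian shaping come within half a nat per real dimension of this value \cite{LLBS}. Polar lattices \cite{LYL} and seeded hashing \cite{TV} attain it. These schemes are designed for a known channel.

Luzzi, Ling and Vehkalahti \cite{LLV} gave one lattice code for a whole class of fading laws. Using number fields of root discriminant $G\approx92.368$, they obtained the rates
$$R<C_b-C_e-\ln(2G^2/\pi),$$
a loss of about $8.6$ nats per complex channel use. Their journal paper \cite{LVL} lowers the loss to about $6.76$ nats and treats multiple antennas. It leaves open whether one code can reach $C_b-C_e$ over such a class. For channels that stay constant during the block, Campello, Ling and Belfiore \cite{CLB} obtained a loss of $n_a$ nats with $n_a$ transmit antennas, and posed its removal as an open problem. The recent multilevel codes of \cite{SLL} also lose at least $n_a$ nats. A similar tradeoff appears without secrecy: the lattices of \cite{LV} are universal over ergodic fading but have a constant gap, while those of \cite{CLBuniv} have no gap but depend on the fading law.

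In this paper we remove the loss. For any $R<C_b-C_e$ we obtain nested lattices that are reliable for \emph{every} fading sequence of empirical capacity at least $C_b$, and secure for \emph{every} fading sequence of empirical capacity at most $C_e$ (Proposition \ref{main}). This closes the gaps of \cite{LLV,LVL} and solves the problem of \cite{CLB}. Eve may choose her channel in response to what she has observed, and every transmitted word meets the power constraint. The scheme is that of \cite{LLBS,LLV}, with a fixed shift and with the Gaussian restricted to a shell.

The difficulty is the number of fading sequences. For block length $k$, a first moment argument shows that a random lattice fails on a given sequence with probability $e^{-ck}$, where $c\to0$ as the rate approaches capacity. This is too weak for a union bound. For unstructured codes on arbitrarily varying wiretap channels one uses the independence of the codewords to get much stronger concentration \cite{HY,GCP}, but the points of a lattice are far from independent.

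We start from a lattice with the distance properties that give a constant gap in \cite{LLV}, and apply Construction A to it, as in \cite{Loeliger,CLBuniv}, with a prime that does not grow with $k$. The distance properties ensure that no subspace of small dimension can cause a failure. A failure therefore involves $\Omega(k)$ linearly independent codewords and has probability $e^{-\Omega(k^2)}$, which suffices for the union bound.

Passing to linearly independent codewords is an idea of Zyablov and Pinsker \cite{ZP}, and minimum distance is used to sharpen decoding guarantees in \cite{TZ,PSW}. Our secrecy proof needs all cosets of a random subspace to have nearly equal mass. Results of this type were proved by Dhar and Dvir \cite{DD} and applied to lattice coverings in \cite{ORW,Lund}. We assume in addition that the distribution has small bias, and this is what allows the failure probability $e^{-\Omega(k^2)}$.

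With one antenna, our lattices can be taken inside scaled copies of the number field lattices of \cite{LLV}. Unlike those lattices, they depend on a random choice, made once when the code is designed. We make no claim about efficient encoding or decoding.

\section{Preliminaries}
Fix an integer $n_a\geq1$ and real numbers $0\leq C_e<C_b$ and $0<R<C_b-C_e$. Put
$$n=n_ak,\qquad \delta=\min\{1/2,\,(C_b-C_e-R)/6\}.$$
Throughout, $k$ is large. Implied constants, and the threshold for $k$, depend only on quantities declared fixed. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $e^{-\Omega(k^2)}$. An intersection of $e^{O(k\ln k)}$ such events holds w.o.p. For a function $f$ and a set $S$, we write $f(S)=\sum_{x\in S}f(x)$.

\subsection{Discrete Gaussian distributions}
Lattices are of full rank $2n$ in $\C^n$, and the dual $L^*$ is taken with respect to $\langle x,y\rangle=\Re(x^\dagger y)$. Let $\lambda_1(L)$ denote the minimum distance, and let $\norm{x}_A^2=x^\dagger Ax$. For $A\succ0$ and $\mu\in\C^n$, the discrete Gaussian distribution on $L$ is
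$$D_{A,\mu}(x)=\frac{e^{-\norm{x-\mu}_A^2}}{\rho_A(\mu)},\qquad \rho_A(\mu)=\sum_{x\in L}e^{-\norm{x-\mu}_A^2}.$$
Poisson summation gives, for $w\in\C^n$,
\begin{multline}\label{poisson}
\sum_{x\in L}e^{-\norm{x-\mu}_A^2}e^{2\pi i\langle w,x\rangle}\\
=\frac{\pi^n}{\Vol(L)\det A}\sum_{u\in L^*+w}e^{-\pi^2\norm{u}^2_{A^{-1}}}e^{2\pi i\langle u,\mu\rangle}.
\end{multline}
In particular, every lattice satisfies
\begin{equation}\label{centered}
\rho_A(\mu)\leq\rho_A(0).
\end{equation}

Let $\cQ$ be the set of matrices $Q=\diag(Q_1,\ldots,Q_k)$ with positive semidefinite $n_a\times n_a$ blocks and $\ln\det(I+Q)\leq kC_b$.

\begin{defn}
Let $0<\ell\leq1$. A lattice $L\subset\C^n$ is \emph{$\ell$-admissible} if $\lambda_1(L)^2\geq\ell n$ and
$$\norm{u}^2_{(I+Q)^{-1}}\geq2n\qquad\forall u\in L^*\setminus\{0\},\ \forall Q\in\cQ.$$
\end{defn}

We call $x\in L$ \emph{typical} for $(A,\mu)$ if $\abs{\norm{x-\mu}_A^2-n}\leq\delta k$, and we set $h=\ln((\pi e)^n/\Vol(L))$. The next estimates are of a standard kind, cf.\ \cite{MR,LLBS}.

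\begin{lem}\label{gauss}
Fix a prime $p$. Let $L$ be $\ell$-admissible, $Q\in\cQ$, $A=I+Q$ and $\mu\in\C^n$.
\begin{enumerate}
\item[(i)] For $0<t\leq2$,
$$\rho_{tA}(\mu)=\frac{(1\pm e^{-n})\,\pi^n}{t^n\Vol(L)\det A}.$$
\item[(ii)] The typical points have $D_{A,\mu}$-mass $1-\sm$, and each of them satisfies
$$\tfrac12e^{-h-\delta k}\det A\leq D_{A,\mu}(x)\leq2e^{-h+\delta k}\det A.$$
\item[(iii)] For every nontrivial character $\chi$ of $L/pL$,
$$\Big|\sum_{x\in L}D_{A,\mu}(x)\chi(x)\Big|\leq3e^{-\pi^2n/p^2}.$$
\end{enumerate}
\end{lem}
\begin{IEEEproof}
By comparing volumes, a lattice $\Gamma$ has at most $(2j+3)^{2n}$ points of norm below $(j+1)\lambda_1(\Gamma)$. So if $\lambda_1(\Gamma)^2\geq5n$, then
$$\sum_{v\in\Gamma\setminus\{0\}}e^{-\norm{v}^2}\leq\sum_{j\geq1}(2j+3)^{2n}e^{-5j^2n}\leq e^{-n}.$$
Apply this to $\Gamma=\pi(tA)^{-1/2}L^*$ and use (\ref{poisson}) to get (i).

For $x\sim D_{A,\mu}$ and $-1\leq s<1$, part (i) gives $\mathbb{E}\,e^{s\norm{x-\mu}_A^2}\leq3(1-s)^{-n}$. With $\eta=\delta/n_a$, Chernoff's inequality bounds the two tails by $3((1+\eta)e^{-\eta})^n$ and $3((1-\eta)e^{\eta})^n$. The pointwise bounds in (ii) follow from (i) with $t=1$.

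In (iii), $\chi(x)=e^{2\pi i\langle w,x\rangle}$ with $w\in p^{-1}L^*\setminus L^*$. Every $u\in L^*+w$ satisfies $\norm{u}_{A^{-1}}^2\geq2n/p^2$. Hence the last sum in (\ref{poisson}) has modulus at most
$$e^{-\pi^2n/p^2}\!\!\sum_{u\in L^*+w}\!\!e^{-\pi^2\norm{u}^2_{A^{-1}}/2}\leq e^{-\pi^2n/p^2}(1+e^{-n}),$$
where we used (\ref{centered}) for $L^*$. Now divide (\ref{poisson}) by $\rho_A(\mu)$.
\end{IEEEproof}

\subsection{Quantized channels and admissible lattices}
\begin{lem}\label{net}
For $0<\epsilon\leq1$ there is a map $Q\mapsto[Q]_\epsilon$, acting on each block separately, such that
$$Q\preceq[Q]_\epsilon\preceq Q+\epsilon I.$$
It takes at most $(K/\epsilon)^{n_a^2k}$ values on $\cQ$, where $K$ depends only on $n_a$ and $C_b$.
\end{lem}
\begin{IEEEproof}
Round the $n_a^2$ real parameters of the Hermitian matrix $Q_i+\frac\epsilon2I$ to the nearest multiples of $\epsilon/(2n_a)$. The error has Frobenius norm at most $\epsilon/2$, which gives the two inequalities. The integers $t_i=\lceil\ln\det(I+Q_i)\rceil\geq0$ have sum at most $k(C_b+1)$, so there are at most $2^{k(C_b+2)}$ sequences $(t_i)$. Given $t_i$, each parameter of block $i$ has modulus at most $e^{t_i}$, and so has at most $6n_ae^{t_i}/\epsilon$ possible roundings.
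\end{IEEEproof}

Write $[Q]=[Q]_{1/n}$ and $\cN=\{[Q]:Q\in\cQ\}\cap\cQ$. Then $\abs{\cN}=e^{O(k\ln k)}$, and
\begin{equation}\label{rounding}
\det(I+Q)\leq\det(I+[Q])\leq e\det(I+Q).
\end{equation}

\begin{lem}\label{exists}
There is $\ell=\ell(n_a,C_b)>0$ such that $\ell$-admissible lattices exist for every $k$.
\end{lem}
\begin{IEEEproof}
Let $U$ be the union of the ellipsoids $\{u:\norm{u}^2_{(I+[Q]_1)^{-1}}<\kappa n\}$ over $Q\in\cQ$. Each has volume at most $(2\pi e\kappa)^ne^{kC_b}$. By Lemma \ref{net}, $U$ has volume less than $1/2$ for a small constant $\kappa\in(0,1]$. Siegel's theorem \cite{Siegel} states that, for a Haar-random lattice $\Gamma$ of covolume one, the expected number of nonzero points in a Borel set is the volume of that set. Since $\Gamma^*$ is also Haar-random, we can choose $\Gamma$ so that neither $\Gamma$ nor $\Gamma^*$ has a nonzero point in $U$. As $0\preceq Q\preceq[Q]_1$, the lattice $L=\sqrt{\kappa/2}\,\Gamma$ is $(\kappa^2/2)$-admissible.
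\end{IEEEproof}

For $n_a=1$, the lattices of \cite{LLV} can be used instead.

\begin{theorem}[Martinet \cite{Martinet}]
There is an infinite tower of totally complex number fields $F$, of degrees $2k$, with $\abs{d_F}^{1/2k}=G\approx92.368$.
\end{theorem}

Let $\psi:F\to\C^k$ be the canonical embedding and $L=\alpha\psi(\mathcal{O}_F)$. The dual of $L$ is $(2/\alpha)\overline{\psi(\mathcal{O}_F^\vee)}$, and nonzero elements of the codifferent $\mathcal{O}_F^\vee$ have norm at least $1/\abs{d_F}$. As in \cite{LLV}, the AM-GM inequality gives $\lambda_1(L)^2\geq\alpha^2k$ and $\norm{u}^2_{(I+Q)^{-1}}\geq4ke^{-C_b}/(\alpha G)^2$ for $u\in L^*\setminus\{0\}$. So $L$ is $\ell$-admissible for $\ell=\alpha^2=2e^{-C_b}/G^2$.

\subsection{Concentration for random linear codes}
Fix a prime $p\geq3$, and let $E$ be an $\F_p$-vector space of dimension $N\leq2n$. Let $\cC_e\subset\cC_b\subset E$ be a uniformly random pair of nested subspaces with codimensions $s_e\geq s_b$. If $u_1,\ldots,u_r,v_1,\ldots,v_{r'}$ are linearly independent, then
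\begin{equation}\label{indep}
\PP\{u_i\in\cC_e,\ v_j\in\cC_b\ \ \forall i,j\}\leq p^{-rs_e-r's_b}.
\end{equation}
To see this, fix the subspaces, apply a random invertible map to the vectors, and reveal their images in the order listed. Each image is uniform outside the span of the earlier ones. So each conditional probability has the form $(p^{N-s}-p^i)/(p^N-p^i)\leq p^{-s}$, with $s=s_e$ or $s=s_b$.

In the next two lemmas, $\cC$ is a uniformly random subspace of $E$ of codimension $s$.

\begin{lem}\label{upper}
Fix $\beta>0$. For any $f:E\to[0,\infty)$, w.o.p.
$$\max_{a\in E}f(a+\cC)\leq e^{\beta k}\big(p^{-s}f(E)+\max f\big).$$
\end{lem}
\begin{IEEEproof}
By translation and a union bound, we may assume $a=0$ and $f\neq0$. Put $r=\lfloor\beta k/\ln p\rfloor$ and $\bar f=p^{-s}f(E)$. Let $Z$ be the sum of $\prod_if(v_i)$ over all linearly independent $r$-tuples in $\cC$. By (\ref{indep}), $\mathbb{E}Z\leq\bar f^{\,r}$.

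Suppose that the claimed bound fails. A subspace of dimension less than $r$ has weight at most $e^{\beta k}\max f$, so its complement in $\cC$ has weight at least $e^{\beta k}\bar f$. Choosing $v_1,\ldots,v_r$ in turn gives $Z\geq(e^{\beta k}\bar f)^r$. By Markov's inequality, this has probability at most $e^{-\beta kr}$.
\end{IEEEproof}

Three applications of Lemma \ref{upper} give a two-sided estimate. We draw the subspace in two stages, a device used for linear hashing in \cite{ADMPT}.

\begin{lem}\label{equi}
Fix $\gamma>0$. Let $\nu:E\to[0,\infty)$ satisfy
$$1-e^{-\gamma k}\leq\nu(E)\leq1,\qquad p^s\max\nu\leq e^{-\gamma k}.$$
Suppose that $\hat\nu(\chi)=\sum_x\nu(x)\chi(x)$ has modulus at most $e^{-\gamma k}$ for every character $\chi\neq1$. Then w.o.p.
$$\max_{a\in E}\abs{p^s\nu(a+\cC)-1}\leq\sm.$$
\end{lem}
\begin{IEEEproof}
Put $\beta=\gamma/16$, $d=\lfloor8\beta k/\ln p\rfloor$ and $s_0=s+d$. Then $p^{s_0}\max\nu\leq e^{-8\beta k}$, which forces $s_0\leq N$. First draw a uniform subspace $\cC_0$ of codimension $s_0$. Then draw $\cC/\cC_0$ uniformly among the subspaces of codimension $s$ in $E_0=E/\cC_0$. For a coset $t\in E_0$, let $g(t)=p^{s_0}\nu(t)-\nu(E)$. By Parseval's identity,
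$$p^{-s_0}\sum_{t\in E_0}g(t)^2=\sum_{\chi\in\cC_0^\perp\setminus\{1\}}\abs{\hat\nu(\chi)}^2.$$
The annihilator $\cC_0^\perp$ is uniform of codimension $N-s_0$ in the character group, and $\sum_\chi\abs{\hat\nu(\chi)}^2\leq p^N\max\nu$. By Lemma \ref{upper}, the right side is w.o.p.\ at most $e^{\beta k}(e^{-8\beta k}+e^{-2\gamma k})\leq e^{-4\beta k}$. Lemma \ref{upper} also applies to $p^{s_0}\nu$ and $\cC_0$. Thus w.o.p.
$$p^{-s_0}\sum_{t\in E_0}\abs{g(t)}\leq e^{-2\beta k},\qquad\max\abs{g}\leq2e^{\beta k}.$$
Condition on such a $\cC_0$, and apply Lemma \ref{upper} in $E_0$ to $p^{-d}\abs{g}$. W.o.p., for all $a$,
\begin{align*}
\abs{p^s\nu(a+\cC)-\nu(E)}&\leq\sum_{t\in(a+\cC)/\cC_0}p^{-d}\abs{g(t)}\\
&\leq e^{\beta k}\big(e^{-2\beta k}+2pe^{-7\beta k}\big),
\end{align*}
which proves the lemma.
\end{IEEEproof}

Decoding errors involve pairs of codewords. Condition (d) below controls the pairs that are linearly related.

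\begin{lem}\label{pairs}
Fix $\gamma>0$, and let $\Phi:E\times E\to[0,\infty)$. Suppose that each of the following is at most $e^{-\gamma k}$:
\begin{enumerate}
\item[(a)] $p^{-s_b}\sum_{x,x'}\Phi(x,x')$;
\item[(b)] $p^{s_e-s_b}\sum_{x'}\Phi(x,x')$, for every $x$;
\item[(c)] $p^{s_e}\max\Phi$;
\item[(d)] $\sum_x\Phi(x,jx+b)$, for every $j\in\F_p$ and $b\in E$.
\end{enumerate}
Then w.o.p., for all $a\in E$,
$$p^{s_e}\sum_{x\in a+\cC_e}\ \sum_{x'\in a+\cC_b}\Phi(x,x')\leq2e^{-\gamma k/4}.$$
\end{lem}
\begin{IEEEproof}
It suffices to treat one $a$. Give the pair $(u,v)$ the weight $f(u,v)=p^{s_e}\Phi(a+u,a+v)$. By (b), (c), (d) and Lemma \ref{upper} with $\beta=\gamma/2$, w.o.p.\ all the sums
\begin{equation}\label{degenerate}
\sum_{v\in\cC_b}f(w,v),\qquad\sum_{u\in\cC_e}f(u,ju+w)
\end{equation}
with $w\in E$ and $j\in\F_p$ are at most $2e^{-\gamma k/2}$.

Put $r=\lfloor\gamma k/(8\ln p)\rfloor$, and let $W$ be any subspace of dimension at most $2r-2$. If $u$ and $v$ are linearly dependent modulo $W$, then $u\in W$ or $v\in ju+W$ for some $j$. When the bounds on (\ref{degenerate}) hold, such pairs in $\cC_e\times\cC_b$ have total weight at most
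$$2(p+1)p^{2r-2}e^{-\gamma k/2}\leq e^{-\gamma k/4}.$$

Let $Z$ be the sum of $\prod_{i=1}^rf(u_i,v_i)$ over all linearly independent $2r$-tuples with $u_i\in\cC_e$ and $v_i\in\cC_b$. If the bounds on (\ref{degenerate}) hold and the conclusion fails, choosing the pairs in turn gives $Z\geq e^{-\gamma kr/4}$. But $\mathbb{E}Z\leq e^{-\gamma kr}$ by (\ref{indep}) and (a), so this has probability at most $e^{-3\gamma kr/4}$.
\end{IEEEproof}

\section{Fading wiretap channel}
At time $i=1,\ldots,k$, Alice sends $\mathsf{X}_i\in\C^{n_a}$, and Bob and Eve receive
\begin{equation}\label{model}
\mathsf{Y}_i=H_{b,i}\mathsf{X}_i+\mathsf{W}_{b,i},\qquad \mathsf{Z}_i=H_{e,i}\mathsf{X}_i+\mathsf{W}_{e,i}.
\end{equation}
The noise entries are independent circularly symmetric Gaussians with variances $\sigma_b^2$ and $\sigma_e^2$. Each receiver knows its own matrices, which may have any number of rows. Every transmitted word must satisfy $\sum_i\norm{\mathsf{X}_i}^2\leq kP$. The case $n_a=1$ with scalar gains is the channel of \cite{LLV}. Bob's \emph{empirical capacity}, in nats, is
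$$J_b=\frac1k\sum_{i=1}^k\ln\det\Big(I+\frac{P}{n_a\sigma_b^2}H_{b,i}^\dagger H_{b,i}\Big),$$
and $J_e$ is defined in the same way. We write $H_b$ and $H_e$ for the block diagonal channel matrices.

\begin{defn}
A \emph{$C_e$-bounded eavesdropper} chooses each $H_{e,i}$ as a measurable function of $\mathsf{Z}_1,\ldots,\mathsf{Z}_{i-1}$ and her own independent randomness, in such a way that $J_e\leq C_e$ always holds. She knows the code. Her \emph{view} $\mathsf{V}$ consists of $\mathsf{Z}^k$, $H_e$ and her randomness.
\end{defn}

A fixed sequence with $J_e\leq C_e$ is a special case.

We now describe the code. Take an $\ell$-admissible lattice $L$ from Section II-B, fix a prime $p>64/\ell$, and let $E=L/pL\cong\F_p^{2n}$. Then
\begin{equation}\label{inject}
\lambda_1(pL)>8\sqrt{pn}.
\end{equation}
So the points of $L$ with norm at most $4\sqrt{pn}$ are distinct in $E$, and we regard functions supported on them as functions on $E$. Put
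$$s_e=\Big\lfloor\frac{h-k(C_e+2\delta)}{\ln p}\Big\rfloor,\quad s_b=\Big\lceil\frac{h-k(C_b-3\delta)}{\ln p}\Big\rceil.$$
Choose subspaces $\cC_e\subset\cC_b\subset E$ with these codimensions, and let $\Lambda_e\subset\Lambda_b$ be their preimages in $L$.

Write $D=D_{I,0}$. Let $\cS$ be the shell of points typical for $(I,0)$, and let $\cS_a=\cS\cap(a+\Lambda_e)$. Since $\Lambda_b$ has $p^{s_b}$ cosets in $L$, we can fix $a_0\in L$ with
\begin{equation}\label{shift}
D(a_0+\Lambda_b)\leq p^{-s_b}.
\end{equation}
The messages are the cosets $a+\Lambda_e$ contained in $a_0+\Lambda_b$. To send one, Alice draws $x$ from $D$ conditioned on $\cS_a$ and transmits $\sigma_sx$, where $\sigma_s^2=P/(n_a+\delta)$. The power constraint holds because $\norm{x}^2\leq n+\delta k$. Bob outputs the coset $\hat\M$ of
\begin{equation}\label{decoder}
\hat x=\argmin_{x'\in a_0+\Lambda_b}\Big(\norm{x'}^2+\frac{\norm{\mathsf{Y}^k-\sigma_sH_bx'}^2}{\sigma_b^2}\Big).
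\end{equation}
This is MMSE-GDFE lattice decoding, as in \cite{LLV}.

Let us check the parameters. By Lemma \ref{gauss}(ii), if $A=I+Q$ with $Q\in\cQ$ and $\det A\leq e^{kC_e+1}$, then
\begin{equation}\label{minentropy}
p^{s_e}D_{A,\mu}(x)\leq6e^{-\delta k}\quad\text{for $x$ typical for $(A,\mu)$.}
\end{equation}
Summing this over $\cS$ with $(A,\mu)=(I,0)$ gives $p^{s_e}\leq\abs{\cS}\leq p^{2n}$, so $s_e\leq2n$. Lemma \ref{gauss}(i) with $\det A=e^{kC_b}$, together with $\rho_A(0)\geq1$, gives $h\geq kC_b$, so $s_b\geq0$. By the choice of $\delta$, the number of messages satisfies
$$e^{kR}\leq p^{s_e-s_b}\leq e^{kC_b}.$$

Our main result is the following.

\begin{prop}\label{main}
Let $0<R<C_b-C_e$. There is $c>0$ such that, for all large $k$ and all but a fraction $e^{-ck^2}$ of the pairs $\cC_e\subset\cC_b$, the code above is well defined, has rate at least $R$, and has the following properties.
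\begin{enumerate}
\item[(i)] For every $C_e$-bounded eavesdropper, the laws of $\mathsf{V}$ under any two messages are within $e^{-ck}$ in $L^1$ distance, and $\I(\M;\mathsf{V})\leq e^{-ck}$ for every distribution of the message $\M$.
\item[(ii)] For every message and every $H_b$ with $J_b\geq C_b$, Bob's error probability is at most $e^{-ck}$.
\end{enumerate}
\end{prop}

The range of rates cannot be enlarged, even with non-lattice codes. Indeed, the channels allowed in (i) and (ii) include constant multiples of the identity with $J_b=C_b$ and $J_e=C_e$. These form a Gaussian wiretap channel of secrecy capacity $C_b-C_e$ \cite{LH}.

The statement for the random fading models of \cite{LLV,LVL} follows by conditioning.

\begin{cor}\label{ergodic}
Let $0<R<C_b-C_e$ and $\eta=(C_b-C_e-R)/3$. There is one sequence of nested lattice codes of rate at least $R$ such that, for all fading processes independent of the message, the encoder and the noise, and for all message distributions,
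\begin{align*}
\PP\{\hat\M\neq\M\}&\leq\sm+\PP\{J_b<C_b-\eta\},\\
\I(\M;\mathsf{Z}^k,H_e)&\leq\sm+kC_b\,\PP\{J_e>C_e+\eta\}.
\end{align*}
The laws of $(\mathsf{Z}^k,H_e)$ under any two messages are within $\sm+2\PP\{J_e>C_e+\eta\}$ in $L^1$ distance.
\end{cor}
\begin{IEEEproof}
Use Proposition \ref{main} with the thresholds $C_b-\eta$ and $C_e+\eta$, and condition on the fading. When a threshold is violated, use the trivial bounds $1$, $kC_b$ and $2$.
\end{IEEEproof}

So the code is reliable and semantically secure whenever $J_b$ and $J_e$ converge in probability to limits that are at least $C_b$ and at most $C_e$, respectively. It has strong secrecy if, in addition, $\PP\{J_e>C_e+\eta\}=o(1/k)$. This holds for static channels and for i.i.d.\ fading with finite second moment.

\begin{rem}
An $o(1/k)$ condition is missing from \cite{LLV} and is imposed in \cite{LVL}. The law of large numbers alone cannot give strong secrecy when $C_e>0$. To see this, let Bob's channel be static. Let Eve's channel alternate between Bob's and zero according to a stationary renewal process, in which an on-period exceeds $j$ with probability of order $j^{-3/2}$. Geometric off-periods of large mean make her capacity less than $C_e$. Yet the whole block lies in an on-period with probability $\Omega(k^{-1/2})$. By Fano's inequality, any reliable code of positive rate then leaks $\Omega(\sqrt k)$ nats of a uniform message.
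\end{rem}

We now prove Proposition \ref{main}, with the pair $\cC_e\subset\cC_b$ drawn uniformly. By Lemma \ref{gauss} and (\ref{minentropy}), the restriction of $D$ to $\cS$ satisfies the hypotheses of Lemma \ref{equi}, because removing mass $\sm$ changes each Fourier coefficient by at most $\sm$. Hence w.o.p.
\begin{equation}\label{prior}
p^{s_e}D(\cS_a)=1\pm\sm\qquad\forall a\in L.
\end{equation}
In particular, the encoder is well defined.

We will also use the following fact about channels with standard complex Gaussian noise $w$. If $H^\dagger H\preceq H'^\dagger H'$, then $H=UH'$ for a contraction $U$. With an independent noise $w'$, the vector $U(H'x+w)+(I-UU^\dagger)^{1/2}w'$ is distributed as the output of the channel $H$. Thus $H$ is a \emph{degraded} version of $H'$, and channels with the same Gram matrix are equivalent.

\subsection{Secrecy}
We show that, when the input has law $D$, Eve's posterior distribution usually gives every coset of $\Lambda_e$ nearly its share of the mass. Put $\epsilon_0=D(L\setminus\cS)\leq\sm$. For $Q\in\cN$ and $A=I+Q$ with $\det A\leq e^{kC_e+1}$, let
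$$\cU_A=\{\mu\in\C^n:D_{A,\mu}(L\setminus\cS)\leq\sqrt{\epsilon_0}\}.$$

\begin{lem}\label{posterior}
W.o.p., for all such $A$, all $\mu\in\cU_A$ and all $a\in L$,
$$p^{s_e}D_{A,\mu}(\cS_a)\geq1-\sm.$$
\end{lem}
\begin{IEEEproof}
For $\mu\in\cU_A$, let $\nu_{A,\mu}$ be the restriction of $D_{A,\mu}$ to the points of $\cS$ that are typical for $(A,\mu)$. The mass removed is at most $\sm$. By Lemma \ref{gauss}(iii), (\ref{minentropy}) and Lemma \ref{equi}, the statement
\begin{equation}\label{onecenter}
p^{s_e}\nu_{A,\mu}(\cS_a)\geq1-\sm\qquad\forall a\in L
\end{equation}
fails with probability at most $e^{-c_0k^2}$, where $c_0>0$ does not depend on $A$ or $\mu$.

Put $\beta=c_0/(4n_a)$, and take a maximal $e^{-\beta k}$-separated subset of $\cU_A$ in the norm $\norm{\cdot}_A$. Each $\mu\in\cU_A$ has a typical point in $\cS$, so it lies within distance $\sqrt{2n}$ of $\cS$ in this norm. Comparing volumes, the subset has at most
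$$p^{2n}\big(1+2\sqrt{2n}\,e^{\beta k}\big)^{2n}=e^{c_0k^2/2+O(k\ln k)}$$
elements. Hence w.o.p.\ (\ref{onecenter}) holds for all of them and for all $A$.

Any $\mu\in\cU_A$ is within $e^{-\beta k}$ of one of these elements $\mu'$. If $x$ is typical for $(A,\mu')$, then
$$\norm{x-\mu}_A^2\leq\norm{x-\mu'}_A^2+(2\sqrt{2n}+1)e^{-\beta k}.$$
By Lemma \ref{gauss}(i), it follows that $D_{A,\mu}\geq(1-\sm)\nu_{A,\mu'}$ pointwise, and we conclude by (\ref{onecenter}).
\end{IEEEproof}

Fix a code for which (\ref{prior}) and the conclusion of Lemma \ref{posterior} hold, and consider any $C_e$-bounded eavesdropper. After normalizing the noise, her channel from $x$ has Gram matrix $Q_e=(\sigma_s/\sigma_e)^2H_e^\dagger H_e$, and $\det(I+Q_e)\leq e^{kC_e}$.

Give her instead the output $z=[Q_e]^{1/2}x+w$. Since the rounding acts block by block and $Q_e\preceq[Q_e]$, she can simulate her original observations one at a time. It suffices to prove a uniform bound for each value of her own randomness, including the noise used in this simulation. Then $[Q_e]$ is a function $Q(z)$ whose $i$th block depends only on $z_1,\ldots,z_{i-1}$. By (\ref{rounding}), $Q(z)\in\cN$ and $\det(I+Q(z))\leq e^{kC_e+1}$.

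By the chain rule, the density of $z$ given $x$ is $\pi^{-n}e^{-\norm{z-Q(z)^{1/2}x}^2}$. Let $q$ be the density of $z$ when $x\sim D$. Completing the square shows that the posterior law of $x$ is $D_z=D_{A,\mu}$, where
$$A=I+Q(z),\qquad\mu=A^{-1}Q(z)^{1/2}z.$$
By Bayes' rule, the density of $z$ given the message $a+\Lambda_e$ is
$$q_a(z)=q(z)\,D_z(\cS_a)/D(\cS_a).$$
We have $\int q(z)D_z(L\setminus\cS)\,dz=\epsilon_0$. So $\mu\in\cU_A$ outside a set of $q$-measure at most $\sqrt{\epsilon_0}$. Outside that set, Lemma \ref{posterior} and (\ref{prior}) give $q_a\geq(1-\sm)q$. Therefore, for every message,
$$\norm{q_a-q}_1=2\int(q-q_a)^+\leq\sm.$$
This proves the first assertion of (i).

By Fano's inequality applied to a maximal coupling, two message distributions at $L^1$ distance $2t$ have entropies that differ by at most $h_2(t)+tkC_b$, where $h_2$ is the binary entropy. Apply this to the prior and posterior laws of $\M$, and average over $\mathsf{V}$. By concavity,
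$$\I(\M;\mathsf{V})\leq h_2(\bar t)+\bar t\,kC_b,$$
where $2\bar t$ is the $L^1$ distance between the law of $(\M,\mathsf{V})$ and the product of its marginals. The first assertion gives $\bar t\leq\sm$, and (i) follows.

\subsection{Reliability}
We first bound the error probability by a quantity that behaves well under quantization of the channel. Let $Q_b=(\sigma_s/\sigma_b)^2H_b^\dagger H_b$. If $J_b\geq C_b$, then
$$\ln\det(I+Q_b)\geq kC_b-n\ln(1+\delta/n_a)\geq k(C_b-\delta).$$
The decision (\ref{decoder}) depends only on $Q_b$ and $\sigma_s\sigma_b^{-2}H_b^\dagger\mathsf{Y}^k$. Given $x$, this vector is Gaussian with mean $Q_bx$ and covariance $Q_b$. So we may assume that Bob observes $y=Q_b^{1/2}x+w$, with $w$ standard in $\C^n$, and minimizes $\norm{x'}^2+\norm{y-Q_b^{1/2}x'}^2$. We count ties as errors.

Except with probability $\sm$, we have $\norm{w}^2\leq2n$. In that case, any $x'$ that ties with or beats the transmitted point $x\in\cS$ satisfies $\norm{x'}^2\leq\norm{x}^2+\norm{w}^2\leq4n$. By (\ref{shift}), it then lies in
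$$\cB=\{x'\in L:\norm{x'}^2\leq4n,\ D(x')\leq p^{-s_b}\}.$$
This set does not depend on the choice of $\cC_e$, $\cC_b$ or $a_0$. For $Q\succeq0$ let
$$\phi_Q(x,y)=D(x)\,\pi^{-n}e^{-\norm{y-Q^{1/2}x}^2},$$
and for $x\in\cS$ let
$$T_Q(x)=\int\min\Big\{\phi_Q(x,y),\sum_{x'}\phi_Q(x',y)\Big\}dy,$$
where $x'$ runs over $\cB\cap(x+\Lambda_b)\setminus\{x\}$. If one of these $x'$ ties with or beats $x$, the minimum equals $\phi_Q(x,y)$. By (\ref{prior}), the error probability for the message $a+\Lambda_e$ is therefore at most
\begin{equation}\label{error}
\sm+2p^{s_e}T_{Q_b}(\cS_a).
\end{equation}

\begin{lem}\label{compare}
Let $x\in\cS$ and $Q,Q'\succeq0$. If $Q'\preceq Q+I/n$, then $T_Q(x)\leq T_{Q'}(x)/\erfc(2)$.
\end{lem}
\begin{IEEEproof}
The overlap $\int\min\{\cdot,\cdot\}$ of two finite measures cannot decrease when both pass through the same channel. By degradation, $T_{Q+I/n}\leq T_{Q'}$. For the same reason, $T_{Q+I/n}$ can be computed from the pair of observations $y=Q^{1/2}x+w$ and $y'=x/\sqrt n+w'$.

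Let $g_x$ be the density of $y'$ given $x$. For $x'\in\cB$ we have $\norm{x-x'}\leq4\sqrt n$, so $\int\min\{g_x,g_{x'}\}\geq\erfc(2)$. Fix $y$, and write $u=\phi_Q(x,y)$, $v_{x'}=\phi_Q(x',y)$ and $v=\sum_{x'}v_{x'}$. If $v>0$, concavity of the minimum gives
\begin{align*}
&\int\min\Big\{ug_x,\sum_{x'}v_{x'}g_{x'}\Big\}dy'\\
&\qquad\geq\min\{u,v\}\sum_{x'}\frac{v_{x'}}{v}\int\min\{g_x,g_{x'}\}\,dy'.
\end{align*}
Integrating over $y$ yields $T_{Q+I/n}(x)\geq\erfc(2)T_Q(x)$.
\end{IEEEproof}

Choose $t\in(0,1]$ with $\det(I+tQ_b)=e^{k(C_b-\delta)}$. Then $[tQ_b]\preceq Q_b+I/n$, and $[tQ_b]\in\cN$ by (\ref{rounding}). Recall that $\abs{\cN}=e^{O(k\ln k)}$. By (\ref{error}) and Lemma \ref{compare}, it remains to prove that, for each $Q\in\cN$ with $\det(I+Q)\geq e^{k(C_b-\delta)}$, w.o.p.
\begin{equation}\label{goal}
\max_{a\in L}\ p^{s_e}T_Q(\cS_a)\leq\sm.
\end{equation}

Take such a $Q$, and write $\phi_Q(x,y)=q(y)D_y(x)$. Here $q$ is the output density for the input law $D$, and the posterior $D_y$ is a discrete Gaussian with matrix $I+Q$. Put $\tau=\frac12e^{-h+k(C_b-2\delta)}$, so that
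\begin{equation}\label{threshold}
p^{-s_b}/\tau\leq2e^{-\delta k}.
\end{equation}
For $x\in\cS$ and $x'\in\cB\setminus\{x\}$, define
\begin{align*}
f(x)&=\int_{D_y(x)<\tau}\phi_Q(x,y)\,dy,\\
\Phi(x,x')&=\int_{D_y(x)\geq\tau}\min\{\phi_Q(x,y),\phi_Q(x',y)\}\,dy,
\end{align*}
and set $f$ and $\Phi$ to zero elsewhere. Neither function depends on the random subspaces, and
\begin{equation}\label{split}
T_Q(x)\leq f(x)+\sum_{x'\in x+\Lambda_b}\Phi(x,x').
\end{equation}

By Lemma \ref{gauss}(ii), all typical points of $D_y$ have mass at least $\tau$, so $f(E)\leq\sm$. Also $p^{s_e}\max f\leq6e^{-\delta k}$ by (\ref{minentropy}). Lemma \ref{upper}, with a small enough fixed $\beta$, gives w.o.p.
\begin{equation}\label{atypical}
\max_{a\in L}\ p^{s_e}f(\cS_a)\leq\sm.
\end{equation}

For the sum in (\ref{split}) we use Lemma \ref{pairs}. First,
$$\sum_{x'}\Phi(x,x')\leq\int_{D_y(x)\geq\tau}q(y)\,dy\leq\frac{D(x)}{\tau},$$
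and $\Phi(x,x')\leq D(x)$. With (\ref{minentropy}) and (\ref{threshold}), these bounds give conditions (a), (b) and (c). For each $y$, at most $1/\tau$ points $x$ satisfy $D_y(x)\geq\tau$. Hence, for $x'\in\cB$,
\begin{equation}\label{column}
\sum_x\Phi(x,x')\leq D(x')/\tau\leq2e^{-\delta k}.
\end{equation}
Bounding the minimum by the geometric mean, we also have
\begin{equation}\label{bhatt}
\Phi(x,x')\leq\frac{e^{-\frac12\norm{x}^2-\frac12\norm{x'}^2-\frac14\norm{x-x'}_Q^2}}{\rho_I(0)}.
\end{equation}

We turn to (d). Given $j\in\F_p$ and $b\in E$, let $\Sigma$ be the sum of $\Phi(x,x')$ over the pairs with $x'\equiv jx+b$ modulo $pL$. We first turn this congruence into an equation. There are more than $p$ integer pairs in $[0,\sqrt p)^2$. By the pigeonhole principle, some integer pair $(d,d')\neq(0,0)$ satisfies
$$d'\equiv jd\pmod p,\qquad\abs{d},\abs{d'}<\sqrt p.$$
Necessarily $d\neq0$, and we may assume that $d\geq1$ and $\gcd(d,d')=1$.

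For every pair that contributes to $\Sigma$, the vector $dx'-d'x$ is congruent to $db$ and has norm at most $4\sqrt{pn}$. By (\ref{inject}), it is the same vector for all these pairs. If $(x_0,x_0')$ is one of them, coprimality shows that all of them have the form
$$(x,x')=(x_0+dv,\ x_0'+d'v),\qquad v\in L.$$
If $(d,d')=(1,0)$, then $x'$ is constant and (\ref{column}) bounds $\Sigma$.

Otherwise, write the numerator in (\ref{bhatt}) as $e^{-\Psi(v)}$. The function $\Psi$ is a nonnegative quadratic function on $\C^n$, with quadratic part $\norm{v}_B^2$, where
$$B=\frac{d^2+d'^2}{2}\,I+\frac{(d-d')^2}{4}\,Q.$$
Completing the square and using (\ref{centered}), we get
$$\Sigma\leq e^{-\min\Psi}\rho_B(0)/\rho_I(0).$$
There are three cases.
\begin{itemize}
\item If $(d,d')=(1,1)$, then $B=I$. Since $x_0\neq x_0'$, we have $\min\Psi\geq\norm{x_0-x_0'}^2/4\geq\ell n/4$. So $\Sigma\leq e^{-\ell n/4}$.
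\item If $(d,d')=(1,-1)$, then $B=I+Q$, and Lemma \ref{gauss}(i) gives $\Sigma\leq3e^{-k(C_b-\delta)}$.
\item In all other cases $B\succeq2I$, and Lemma \ref{gauss}(i) gives $\Sigma\leq\rho_{2I}(0)/\rho_I(0)\leq3\cdot2^{-n}$.
\end{itemize}
Thus all four conditions of Lemma \ref{pairs} hold for a fixed $\gamma>0$. Its conclusion, with (\ref{split}) and (\ref{atypical}), gives (\ref{goal}) and hence (ii).

The events used for (i) and (ii) hold simultaneously w.o.p., and Proposition \ref{main} follows. \hfill$\blacksquare$

\end{document}
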